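# Sharp thresholds for the block spin Ising ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Ising spins arranged in $s$ Curie–Weiss blocks on a ring. Jalowy, Lammers and Löwe proved finite-dimensional central limit theorems for the block magnetizations when $s=o(N/(\log N)^{5/2})$ at high temperature and $s=o(\sqrt N/\log N)$ at low temperature. We obtain the optimal range $s=o(N)$ in both phases. After smoothing at the lattice scale, the entire vector approaches its Gaussian limit in total variation if and only if $s=o(N^{2/3})$ at high temperature, and if and only if $s=o(N^{1/2})$ at low temperature. Long-range order is lost at $s\sim\tau N/\log N$, where $\tau$ is a surface tension. At the critical temperature we determine the scaling limit for every $s=o(N)$, with a crossover at $s\asymp N^{1/4}$.

## 1. Introduction

Divide $N=ns$ spins $\sigma_i=\pm1$ into $s$ blocks of size $n$, indexed by $k\in\mathbb Z_s$. Write $|k|$ for the cyclic distance to $0$ and $m_k$ for the average spin in block $k$. The Gibbs measure is
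$$\mu(\sigma)\propto\exp\big(\tfrac n2\,m^TAm\big),\qquad (Ax)_k=\beta x_k+\alpha(x_{k-1}+x_{k+1}).$$
We allow all $\alpha>0$ and $\beta\ge0$. Put $b=\beta+2\alpha$, let $a$ be the largest solution of $a=\tanh(ba)$, and put $v=1-a^2$. If $b\ne1$ then $vb<1$, and we define
$$Q=v^{-1}I-A,\qquad \Sigma=Q^{-1},\qquad X=\sqrt n\,(m-a\mathbf 1),\qquad Z\sim\mathcal N(0,\Sigma).$$

All limits are taken as $n\to\infty$, that is, with $s=o(N)$. In limit statements $s$ is either constant or tends to infinity. In the latter case the entries of $\Sigma$ converge to the lattice Green's function. Estimates hold for $n$ large, and constants $c,C>0$ never depend on $n$ or $s$.

### Previous results

Assuming $\beta>2\alpha$, Jalowy, Lammers and Löwe [1] proved the following.

* The uniform law of large numbers holds if $s=o(N/\log N)$.
* For $b<1$, $X$ satisfies the finite-dimensional CLT with covariance $\Sigma$ if $s=o(N/(\log N)^{5/2})$.
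* For $b>1$, a conditional version of this CLT holds if $s=o(\sqrt N/\log N)$. For $0<\delta<2a$, it is stated given the ball $\mathcal B=\{\|m-a\mathbf 1\|_2\le\delta\sqrt s\}$. Its proof uses the cube $\mathcal C=\{\|m-a\mathbf 1\|_\infty\le\delta\}$.

To my knowledge these are the best results on the vector $m$ for growing $s$. They do not cover fluctuations at $b=1$. For fixed $s$, see [2, 3].

General results on Ising models treat the total magnetization [4], or single linear statistics at high temperature [5–8]. The qualitative, fixed-dimensional CLT for $b<1$ is within reach of such methods and of Newman's Lee–Yang inequalities [9]. In that phase, the new contribution here is the total variation estimate and its sharp dimension threshold.

### New results

The vector $X$ lives on a lattice of spacing $h=2/\sqrt n$, so a total variation statement requires smoothing. Let
$$Y=X+hJ,$$
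where the $J_k$ are independent of each other and of $X$, and each is a sum of three independent uniform variables on $[-\frac12,\frac12]$. Thus $|Y_k-X_k|\le3/\sqrt n$. Define
$$\nu=\mu,\quad\varepsilon_n=n^{-1}\quad(b<1);\qquad\qquad \nu=\mu(\,\cdot\mid m_0>0),\quad\varepsilon_n=n^{-1/2}\quad(b>1).$$

**Theorem 1 (Gaussian fluctuations).** *Let $b\neq1$ and $1\le r\le s$. Let $\Delta(r)$ be the total variation distance between $(Y_0,\dots,Y_{r-1})$ under $\nu$ and $(Z_0,\dots,Z_{r-1})$. Then*
$$\Delta(r)\le C\varepsilon_n\sqrt r,\qquad\text{and}\qquad \Delta(r)\ge c\min(1,r\varepsilon_n^2)\quad\text{if }r\ge5.$$
*For $b>1$ the upper bound also holds under $\mu(\,\cdot\mid\mathcal C)$.*

Taking $r$ fixed gives the finite-dimensional CLT for $X$ for **every** $s=o(N)$, with error $O(n^{-1/2})$ in the joint distribution function. This range is optimal, since for bounded $n$ the variable $X_0$ takes boundedly many values. Taking $r=s$ gives
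$$\Delta(s)\to0\iff\begin{cases}s=o(N^{2/3}),&b<1,\\ s=o(N^{1/2}),&b>1.\end{cases}$$

For the next result, define on $[-1,1]$
$$\mathcal I(x)=\tfrac{1+x}2\log(1+x)+\tfrac{1-x}2\log(1-x),\qquad V(x)=\mathcal I(x)-\mathcal I(a)-\tfrac b2(x^2-a^2),$$
$$L(x,y)=\tfrac12\big(V(x)+V(y)\big)+\tfrac\alpha2(x-y)^2.$$
The function $V\ge0$ vanishes exactly at $\pm a$, so $L$ vanishes exactly at $\pm(a,a)$. The *action* of a finite path $(x_0,\dots,x_r)$ in $[-1,1]$ is $\sum_{i<r}L(x_i,x_{i+1})$.

For $b>1$, let $\tau$ be the infimum of the action over paths from $-a$ to $a$. Every such path has a step with $x_ix_{i+1}\le0$, so $0<\tau\le2\alpha a^2$.

For $0\le\ell<\infty$, let $\chi_\ell$ be the process on $[0,1)$ that starts from a uniform sign and flips at the points of a Poisson process of rate $\ell/2$, conditioned to have an even number of points. Let $\chi_\infty$ consist of independent uniform signs.

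**Theorem 2 (loss of long-range order).** *Let $b>1$. There are numbers $\xi_n=e^{\tau n+o(n)}$, independent of $s$, with the following properties.*

*(a) If $s/\xi_n\to\ell\in[0,\infty]$, then $(m_{\lfloor ts\rfloor})_{0\le t<1}$ converges to $a\chi_\ell$ in finite-dimensional distributions.*

*(b) The finite-dimensional CLT for $X$ under $\mu(\,\cdot\mid\mathcal B)$ holds if and only if $s=o(\xi_n)$.*

In particular, for every $\epsilon>0$, the low-temperature CLT as stated in [1] is true for $s\le(\tau-\epsilon)N/\log N$ and false for $s\ge(\tau+\epsilon)N/\log N$.

For the critical case, let $m(t)$ be the periodic, piecewise linear interpolation of $(m_k)$. Let $\Omega>0$ be the normalized ground state of
$$H=-\frac1{2\alpha}\frac{d^2}{dx^2}+\frac{x^4}{12}\qquad\text{on }L^2(\mathbb R).$$

**Theorem 3 (critical fluctuations).** *Let $b=1$.*

*(a) Suppose $s/N^{1/4}\to\gamma\in[0,\infty)$. Then $\Phi_N(t)=N^{1/4}m(st)$ converges in law in $C[0,1]$ to $\Phi=z+\gamma\alpha^{-1/2}\omega$. Here $(z,\omega)$ has law proportional to*
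$$\exp\Big(-\frac1{12}\int_0^1\Phi(t)^4\,dt\Big)\,dz\,\mathbf P(d\omega),$$
*and $\mathbf P$ is the law of the standard Brownian bridge.*

*(b) Suppose $s/N^{1/4}\to\infty$. Then $\phi_n(t)=n^{1/3}m(n^{1/3}t)$ converges in law, locally uniformly, to the stationary diffusion*
$$d\phi=\alpha^{-1}(\Omega'/\Omega)(\phi)\,dt+\alpha^{-1/2}\,d\mathsf W_t,$$
*where $\mathsf W$ is Brownian motion. In particular, $n^{1/3}m_0$ has limiting density $\Omega^2$.*

The case $\gamma=0$ is the classical Curie–Weiss quartic law [2]. Finally, the growth condition in the law of large numbers of [1] is necessary, while $\beta>2\alpha$ is not.

**Proposition 4.** *For every $b$, we have $\min_\pm\|m\mp a\mathbf 1\|_\infty\to0$ in probability if and only if $s=o(N/\log N)$.*

**Related ideas.** Theorem 1 uses the generator form of Stein's method [10, 11]. Theorem 2(a) parallels the description of one-dimensional Kac models by Cassandro, Orlandi and Presutti [12]. Interfaces in Curie–Weiss chains appear in [13]. For $\Phi^4$ limits of critical Kac models, see [14, 15]. The proofs below do not use the results of [1–9] or [12–15].

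## 2. The transfer matrix

On $\Lambda=\{-1,-1+\frac2n,\dots,1\}$ define
$$w(x)=\sqrt{\frac{\pi n}2}\;2^{-n}\binom n{n(1+x)/2}e^{n(\mathcal I(x)-V(x))},\qquad T(x,y)=\sqrt{w(x)w(y)}\,e^{-n\alpha(x-y)^2/2}.$$
Stirling's formula gives
$$ce^{-nV}\le w\le C\sqrt n\,e^{-nV},\qquad w(x)=(1-x^2)^{-1/2}e^{-nV(x)+O(1/n)}.\tag{2.1}$$
The first estimate holds on all of $\Lambda$, and the second holds uniformly on compact subsets of $(-1,1)$.

The matrix $T$ has positive entries and commutes with the reflection $x\mapsto-x$. It is positive definite because the Gaussian kernel is. Its top eigenvalue $\lambda$ satisfies $c\sqrt n\le\lambda\le Cn^{3/2}$. For the lower bound, test with the indicator of $\{|x-a|\le n^{-1/2}\}$. This set has order $\sqrt n$ points, and $T\ge c$ on pairs of them.

Put $K=T/\lambda$, with eigenvalues $1=\theta_0>\theta_1\ge\dots\ge\theta_n>0$. Let $\psi$ be its positive unit top eigenvector, which is even. Then
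$$cn^{-3/2}e^{-nL(x,y)}\le K(x,y)\le Ce^{-nL(x,y)}.\tag{2.2}$$
Since $x^TAx=b\sum x_k^2-\alpha\sum(x_{k+1}-x_k)^2$,
$$\mu(m=x)=\frac{\prod_kK(x_k,x_{k+1})}{\operatorname{Tr}K^s}.$$
We have $\operatorname{Tr}K^s\ge1$ and $K^{s-1}(y,x)\le1$. Also $\psi\psi^T\preceq K^s\preceq K$ as quadratic forms. Hence, for every $s$,
$$\mu(m_0=x,m_1=y)\le K(x,y),\qquad \mu(m_0=x)\le K(x,x),\qquad \psi(x)^2\le K(x,x).\tag{2.3}$$
By (2.2) and (2.3), for each $\epsilon>0$,
$$\mu\Big(\min_\pm\max\big(|m_0\mp a|,|m_1\mp a|\big)>\epsilon\Big)\le e^{-c_\epsilon n}.\tag{2.4}$$

**Proof of Proposition 4.** The condition $s=o(N/\log N)$ is equivalent to $\log s=o(n)$. Under this condition, apply (2.4) to all $s$ edges, taking $\epsilon<a$ if $a>0$.

Conversely, suppose $s\ge e^{\kappa n}$ along a subsequence, with $\kappa>0$. Choose $\lfloor s/2\rfloor$ pairwise nonadjacent blocks. Given the other blocks, their magnetizations are independent. A block with neighbouring values $y,z$ takes the value $x$ with probability
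$$K(y,x)K(x,z)/K^2(y,z)\ge K(y,x)K(x,z).$$
If $|y-a|,|z-a|\le\epsilon$ and $a+\epsilon<x\le a+2\epsilon$, this is at least $e^{-C\epsilon^2n}$, with $C$ independent of small $\epsilon$. Therefore
$$\mu(\|m-a\mathbf 1\|_\infty\le\epsilon)\le(1-e^{-C\epsilon^2n})^{\lfloor s/2\rfloor}\to0$$
when $C\epsilon^2<\kappa$. The same holds at $-a$. ∎

## 3. Proof of Theorem 1

In this section $E$ denotes expectation under $\nu$, together with the auxiliary randomness.

### 3.1. Moment bounds

For $|k|\le2n^3$, every $\epsilon>0$ and every $p\ge1$,
$$\nu(|m_k-a|>\epsilon)\le e^{-c_\epsilon n},\qquad E|X_k|^p\le C_p.\tag{3.1}$$
Indeed $\nu\le3\mu$, so the first bound follows by applying (2.4) along a shortest path from $0$ to $k$.

For the second, note that $V(x)\ge c(|x|-a)^2$, because $V''(a)=v^{-1}-b>0$. Also $w\le Ce^{-nV/2}$ by (2.1). So (2.3) gives
$$\mu(m_k=x)\le Cn^{-1/2}e^{-cn(|x|-a)^2}.$$
Thus $\sqrt n(|m_k|-a)$ has bounded moments. If $b>1$, the event $m_k\le0$ contributes negligibly to $E|X_k|^p$ by the first bound.

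The estimates (3.1) also hold under $\mu(\,\cdot\mid\mathcal C)$. To see this, restrict $T$ to $\Lambda\cap[a-\delta,a+\delta]$. The derivation of (2.2) and (2.3) is unchanged, and $a$ is now the only zero of $V$. Sections 3.2 and 3.3 apply to this measure too.

### 3.2. Approximate Gaussian integration by parts

Put $M_k=1+\sum_{|j-k|\le2}|X_j|$. Write $\|g\|_\infty$ for the supremum of $|g|$ on $[-5\sqrt n,5\sqrt n]^s$, a cube containing $Y$.

**Lemma 5.** *For $|k|\le n^3$ and $g\in C^1(\mathbb R^s)$,*
$$\big|E[\partial_kg(Y)-(QY)_k\,g(Y)]\big|\le C\varepsilon_nE\big[|g(Y)|M_k^3\big]+e^{-cn}\|g\|_\infty.$$

*Proof.* We have $(QY)_k=(QX)_k+\sum_{|j-k|\le1}Q_{kj}hJ_j$. It therefore suffices, for $|k|\le n^3+1$, to prove the stated bound for
$$D_1=E[\partial_kg(Y)-(QX)_k\,g(Y)]\quad\text{and}\quad D_2=E[hJ_k\,g(Y)],$$
with $M_k$ replaced by $M(X)$, where $M(x)=1+\sum_{|j-k|\le1}|x_j|$.

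*Step 1: exact formulas.* Let $B$ be the density of $J_k$. For $|u|\le\frac12$ and $j\in\{-1,0,1\}$ put $B_j(u)=B(u-j)$. Then $B_0=\frac34-u^2$ and $B_{\pm1}=\frac12(\frac12\pm u)^2$, so
$$\sum_jB_j=1,\qquad\sum_jjB_j=u,\qquad\sum_jj^2B_j=u^2+\tfrac14.\tag{3.2}$$
Let $J'$ be $J$ with its $k$th coordinate replaced by an independent uniform variable $u$ on $[-\frac12,\frac12]$. Since $B_0\ge\frac12$, the law of $J'$ is at most twice the law of $J$.

For $x\in(\sqrt n(1-a)+h\mathbb Z)^s$ put $p(x)=\nu(X=x)$ and $q=(Qx)_k$. Integrate the term $\partial_kg$ by parts in $J_k$. Then substitute $J_k=u-j$ and $X=x+jhe_k$, so that $Y=x+hJ'$. This gives
$$D_1=\sum_xE\Big[g(x+hJ')\sum_jp(x+jhe_k)\big(-h^{-1}B_j'(u)-(q+jhQ_{kk})B_j(u)\big)\Big],$$
$$D_2=\sum_xE\Big[g(x+hJ')\sum_jp(x+jhe_k)\,h(u-j)B_j(u)\Big].$$

*Step 2: discarding large values.* Fix $\rho>0$ with $a+2\rho<1$. If $b>1$, require also $2\rho<a$, and $2\rho<\delta$ when conditioning on $\mathcal C$. Call $x$ *good* if $|x_i|\le\rho\sqrt n$ whenever $|i-k|\le1$. The other $x$ contribute at most
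$$C\sqrt n\,\|g\|_\infty\;\nu\Big(\max_{|i-k|\le1}|m_i-a|>\rho/2\Big)\le e^{-cn}\|g\|_\infty.$$

*Step 3: expansion.* For good $x$, a step $\pm he_k$ does not affect the conditioning. With $m=a\mathbf 1+x/\sqrt n$, we therefore have $p(x+jhe_k)=R_jp(x)$, where $R_0=1$ and
$$R_{\pm1}=\frac{1\mp m_k}{1\pm m_k+2/n}\exp\Big(\pm2(Am)_k+\frac{2A_{kk}}n\Big).$$
Hence
$$\log R_{\pm1}=\mp2\big(\operatorname{artanh}m_k-(Am)_k\big)+\frac2n\Big(A_{kk}-\frac1{1\pm m_k}\Big)+O(n^{-2}).$$
Now $\operatorname{artanh}a=ba$ and $\operatorname{artanh}'a=1/v$. When $b<1$ we also have $a=0$, $\operatorname{artanh}''0=0$ and $Q_{kk}=1-A_{kk}$. Since $hM\le C$ for good $x$, Taylor expansion gives, in both phases,
$$R_j=1-jhq+\tfrac12j^2h^2(q^2-Q_{kk})+O(h\varepsilon_nM^3).$$
By (3.2) and its derivative,
$$-h^{-1}\sum_jR_jB_j'=q-hu(q^2-Q_{kk})+O(\varepsilon_nM^3),$$
$$\sum_jR_j(q+jhQ_{kk})B_j=q-hu(q^2-Q_{kk})+O(\varepsilon_nM^3),$$
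$$h\sum_jR_j(u-j)B_j=O(h^2M).$$
The main terms in $D_1$ cancel. So the good $x$ contribute to each of $D_1,D_2$ at most
$$C\varepsilon_nE\big[|g(X+hJ')|M(X)^3\big]\le2C\varepsilon_nE\big[|g(Y)|M(X)^3\big].\qquad∎$$

### 3.3. The upper bound

We show that, for every $W\subset\{k:|k|\le n^2\}$,
$$d_{TV}(Y_W,Z_W)\le C\varepsilon_n\sqrt{|W|}.\tag{3.3}$$
This suffices, since the claimed bound is trivial for $r>n^2$.

From $\Sigma=\sum_{j\ge0}v^{j+1}A^j$ we get
$$\Sigma_{ik}\ge0,\qquad\sum_{k:|k-i|\ge j}\Sigma_{ik}\le C(vb)^j\quad(j\ge0).\tag{3.4}$$
Let $\Gamma$ be the covariance matrix of $Z_W$. Since $\|Q\|\le C$, we have $\Gamma\succeq cI$.

Let $\varphi:\mathbb R^W\to[0,1]$ be smooth with compact support. Define
$$P_t\varphi(y)=E\varphi\big(e^{-t}y+\sqrt{1-e^{-2t}}\,Z_W\big),\qquad g=-\int_0^\infty\nabla P_t\varphi\,dt.$$
The Ornstein–Uhlenbeck equation for $P_t\varphi$ gives
$$\sum_{i,k\in W}\Gamma_{ik}\partial_kg_i(y)-\sum_{i\in W}y_ig_i(y)=\varphi(y)-E\varphi(Z_W).$$
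Gaussian integration by parts gives
$$\nabla P_t\varphi(y)=\frac{e^{-t}}{\sqrt{1-e^{-2t}}}\,E\Big[\Gamma^{-1}Z_W\,\varphi\big(e^{-t}y+\sqrt{1-e^{-2t}}Z_W\big)\Big].$$
Testing against unit vectors yields the dimension-free bound $\|g(y)\|_2\le\frac\pi2\|\Gamma^{-1}\|^{1/2}\le C$.

View $g_i$ as a function on $\mathbb R^s$, so that $\partial_kg_i=0$ for $k\notin W$. Since $Y=\Sigma QY$,
$$E\varphi(Y_W)-E\varphi(Z_W)=\sum_{i\in W}\sum_{k\in\mathbb Z_s}\Sigma_{ik}\,E\big[\partial_kg_i(Y)-(QY)_k\,g_i(Y)\big].$$
The terms with $|k|>n^3$ total at most $e^{-cn}$, by (3.4) and $|(QY)_k|\le C\sqrt n$. For the remaining terms use Lemma 5, (3.1) and Cauchy–Schwarz. Altogether,
$$|E\varphi(Y_W)-E\varphi(Z_W)|\le C\varepsilon_n\sum_{i\in W}\big(Eg_i(Y)^2\big)^{1/2}+e^{-cn}\le C\varepsilon_n\sqrt{|W|}.$$
Taking the supremum over $\varphi$ proves (3.3).

### 3.4. The lower bound

Since $\Delta(r)$ is nondecreasing, we may assume $5\le r\le\varepsilon_n^{-2}$. Put $\zeta_k(y)=1$ if $b>1$, and $\zeta_k(y)=y_{k+2}$ if $b<1$. The statistic
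$$S(y)=\sum_{k=1}^{r-3}\zeta_k(y)(Qy)_k$$
depends only on $y_0,\dots,y_{r-1}$.

*Second moments.* We have $\partial_k\zeta_k=0$. Each $\partial_kS$ is an affine function of boundedly many coordinates, with bounded coefficients. Gaussian integration by parts therefore gives
$$ES(Z)=0,\qquad ES(Z)^2=\sum_kE[(\zeta_k\partial_kS)(Z)]\le Cr.$$
Similarly, Lemma 5 with $g=\zeta_kS$ gives
$$ES(Y)^2\le Cr+Cr\varepsilon_n\big(ES(Y)^2\big)^{1/2}.$$
Since $r\varepsilon_n\le\sqrt r$, it follows that $ES(Y)^2\le Cr$.

*The mean.* The $J_k$ are independent and centred, so $ES(Y)=ES(X)$. Let $\sigma_i$ be a spin in block $k$, where $1\le k\le r-3$. Its conditional mean under $\nu$, given all other spins, is
$$\tanh(ba+t),\qquad t=(AX)_k/\sqrt n-\beta\sigma_i/n.$$
By exchangeability within the block,
$$E[\zeta_k(X)m_k]=E[\zeta_k(X)\sigma_i]=E[\zeta_k(X)\tanh(ba+t)].$$
For $b>1$ expand $\tanh(ba+t)=a+vt-avt^2+O(|t|^3)$. For $b<1$ expand $\tanh t=t-t^3/3+O(|t|^5)$. Using (3.1), we obtain, uniformly in $k$,
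$$-\varepsilon_n^{-1}E[\zeta_k(X)(QX)_k]=o(1)+\begin{cases}a\beta+aE(AX)_k^2,&b>1,\\[2pt] \beta E[X_kX_{k+2}]+\frac13E[X_{k+2}(AX)_k^3],&b<1.\end{cases}$$
By (3.3) and (3.1), we may replace $X$ by $Z$ on the right, at a cost of $o(1)$. Entrywise, $\Sigma\ge vI+v^2A$. Hence $E[Z_kZ_{k+2}]\ge0$, and
$$E(AZ)_k^2=(A\Sigma A)_{kk}\ge c,\qquad \tfrac13E[Z_{k+2}(AZ)_k^3]=(A\Sigma)_{k,k+2}(A\Sigma A)_{kk}\ge c.$$
Thus $|ES(Y)|\ge cr\varepsilon_n$.

Finally, a maximal coupling and Cauchy–Schwarz give
$$cr\varepsilon_n\le|ES(Y)-ES(Z)|\le C\sqrt{r\,\Delta(r)}.$$
This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Let $b>1$, and define $\xi=\xi_n$ by $\theta_1=e^{-1/\xi}$. For $f:\Lambda\to\mathbb R$ and $r\ge1$ put
$$\mathcal E_r(f)=\langle f\psi,(I-K^r)f\psi\rangle=\tfrac12\sum_{x,y}\psi(x)K^r(x,y)\psi(y)\big(f(x)-f(y)\big)^2.$$

### 4.1. The top of the spectrum

**Lemma 6.** *We have $1-\theta_1=e^{-\tau n+o(n)}$ and $1-\theta_2=e^{-o(n)}$. In particular, $\xi_n=e^{\tau n+o(n)}$.*

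*Proof.* Let $U_\pm^r(x)$ be the least action of an $r$-step path from $x$ to $\pm a$. These functions are equicontinuous and nonincreasing in $r\ge1$. So they converge uniformly to continuous functions $U_\pm$. Put $U=\min(U_+,U_-)$.

Let $a_n\ge0$ maximize $\psi$. Then $\psi(\pm a_n)^2\ge1/(n+1)$, so (2.2) and (2.3) force $a_n\to a$.

Fix $\eta>0$. We claim that there is a fixed $r$ such that, for large $n$ and all $x\in\Lambda$,
$$K^r(x,\pm a_n)\ge e^{-n(U_\pm(x)+\eta)},\qquad\psi(x)\le e^{-n(U(x)-\eta)}.\tag{4.1}$$

For the first bound, choose $r$ with $U^r_\pm\le U_\pm+\eta/2$. Round an optimal path to $\Lambda$, move its endpoint to $\pm a_n$, and use (2.2).

For the second bound, we check that for a large fixed $q$, every $q$-step path from $x$ has action at least $U(x)-\eta/2$. This is clear if its action exceeds $\max U$. Otherwise some point $x_i$ of the path has $V(x_i)\le2\max U/q$. For $q$ large this implies $\min_\pm L(x_i,\pm a)\le\eta/2$. Stopping the path at $x_i$ and jumping to that well proves the assertion. Now $\psi=K^q\psi$ and $\psi\le1$, and there are only $(n+1)^q$ lattice paths from $x$. So (2.2) gives the second bound.

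*Upper bound on $1-\theta_1$.* Take $f=\operatorname{sgn}(U_--U_+)$. This function is odd, so $f\psi\perp\psi$. Also $f(a_n)=1$ for large $n$, so $\|f\psi\|^2\ge1/(n+1)$. If $f(x)>f(y)$, then
$$U(x)+L(x,y)+U(y)=U_+(x)+L(x,y)+U_-(y)\ge\tau.$$
By (2.2) and (4.1),
$$1-\theta_1\le(n+1)\mathcal E_1(f)\le Cn^3e^{-n(\tau-2\eta)}.$$

*Lower bounds.* Put $x^*=a_n$ if $U_+(x)\le U_-(x)$, and $x^*=-a_n$ otherwise. By (4.1),
$$\psi(x)K^r(x,x^*)\psi(x^*)\ge e^{-3\eta n}\psi(x)^2,\qquad\psi(-a_n)K^r(-a_n,a_n)\psi(a_n)\ge e^{-n(\tau+2\eta)}.$$
Hence, for every $f$,
$$\sum_x\psi(x)^2\big(f(x)-f(x^*)\big)^2\le2e^{3\eta n}\mathcal E_r(f),\qquad\big(f(a_n)-f(-a_n)\big)^2\le e^{n(\tau+2\eta)}\mathcal E_r(f).$$
If $f\psi$ is a unit vector in the span of the top $j+1$ eigenvectors, then $\mathcal E_r(f)\le r(1-\theta_j)$.

For $j=2$, choose such a vector with $f(a_n)=f(-a_n)=0$. This gives
$$1\le2e^{3\eta n}\,r(1-\theta_2).$$
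For $j=1$, choose one with $f(a_n)=0$. This gives
$$1\le\big(4e^{3\eta n}+2e^{n(\tau+2\eta)}\big)\,r(1-\theta_1).$$
Since $\eta$ is arbitrary, the lemma follows. ∎

Let $\psi_1$ be a unit eigenvector for $\theta_1$. The vector $\operatorname{sgn}\cdot\psi$ is orthogonal to $\psi$, and its norm tends to $1$ by (2.3). Also $\mathcal E_1(\operatorname{sgn})\le e^{-cn}$ by (2.2). Its component orthogonal to $\psi_1$ therefore has squared norm at most $e^{-cn}/(1-\theta_2)\to0$. Choosing the sign of $\psi_1$ suitably,
$$\|\psi_1-\operatorname{sgn}\cdot\psi\|\to0.\tag{4.2}$$
For large $n$ the eigenvalue $\theta_1$ is simple, so $\psi_1$ is even or odd. By (4.2), it is odd.

By (2.4), we can fix $\kappa\in(0,\tau)$ with $\mu(m_0m_1\le0)\le e^{-2\kappa n}$. Lemma 6 gives, uniformly for $d\ge e^{\kappa n}$,
$$K^d=\psi\psi^T+e^{-d/\xi}\psi_1\psi_1^T+O(e^{-n^2})\quad\text{in trace norm}.\tag{4.3}$$

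### 4.2. Proof of (a)

Let $\Pi_\pm$ be multiplication by $\mathbf 1_{\{\pm x>0\}}$, and let $u_\pm=(\psi\pm\psi_1)/\sqrt2$. By (4.2), $\Pi_\pm u_\pm-u_\pm\to0$ and $\Pi_\mp u_\pm\to0$. In the basis $u_\pm$, the main term of (4.3) has entries $\frac12(1+\epsilon\epsilon'e^{-d/\xi})$, for signs $\epsilon,\epsilon'$.

Take a fixed number of sites $k_1,\dots,k_p$ in cyclic order, with successive gaps $d_i\ge e^{\kappa n}$. For signs $\epsilon_i$, with $\epsilon_{p+1}=\epsilon_1$, we get, uniformly in the gaps,
$$\mu(\epsilon_im_{k_i}>0\ \ \forall i)=\frac{\operatorname{Tr}\prod_i(\Pi_{\epsilon_i}K^{d_i})}{\operatorname{Tr}K^s}=\frac{\prod_i\frac12(1+\epsilon_i\epsilon_{i+1}e^{-d_i/\xi})}{1+e^{-s/\xi}}+o(1).\tag{4.4}$$
For $\ell\in(0,\infty]$ and $k_i=\lfloor t_is\rfloor$, the right side converges to the corresponding probability for $\chi_\ell$. Since $|m_k|\to a$ in probability by (2.4), this proves (a) for $\ell>0$.

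For $\ell=0$, use a union bound when $|k|<e^{\kappa n}$, and (4.4) otherwise. This gives
$$\max_k\mu(m_0m_k\le0)\to0,\tag{4.5}$$
which proves the remaining case.

### 4.3. Proof of (b)

Suppose $s=o(\xi)$. By (4.5) and (2.4), $s^{-1}\sum_k(m_k-a\operatorname{sgn}m_0)^2\to0$ in mean. Since $0<\delta<2a$, the symmetric difference of $\mathcal B$ and $\{m_0>0\}$ has probability $o(1)$. The CLT follows from Theorem 1.

Conversely, suppose $s\ge c_0\xi$ along a subsequence, with $c_0>0$, and suppose the CLT holds given $\mathcal B$. Then $m_0\to a$ in conditional probability. By rotation invariance, $s^{-1}\|m-a\mathbf 1\|_2^2\to0$ in conditional mean. Put
$$d=\lfloor\delta^2s/16\rfloor,\qquad\mathcal O=\Big\{\sum_{|k|\ge d}(m_k-a)^2\le\delta^2s/2\Big\}.$$
Then $\mu(\mathcal O\mid\mathcal B)\to1$. Also $\mathcal O\subset\mathcal B$, because $(m_k-a)^2\le4$.

Let $f=\psi_1/\psi$. We have $\psi(x)\ge K(x,a_n)\psi(a_n)\ge e^{-Cn}$, so the error in (4.3) remains negligible after division by $\psi(x)\psi(y)$. Taking $j=\lceil e^{\kappa n}\rceil=o(\xi)$ and using that $f$ is odd,
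$$0\le K^j(x,-x)/\psi(x)^2=1-e^{-j/\xi}f(x)^2+o(1).$$
Hence $\max|f|\le1+o(1)$.

Along the subsequence, $\rho=e^{-d/\xi}$ is bounded away from $1$. By (4.2) and (4.3), uniformly in $x,y\in\Lambda$,
$$\mu(m_0<0\mid m_{-d}=x,\,m_d=y)=\frac{(K^d\Pi_-K^d)(x,y)}{K^{2d}(x,y)}=\frac{\frac12(1-\rho f(x))(1-\rho f(y))+o(1)}{1+\rho^2f(x)f(y)+o(1)}\ge c.$$
The event $\mathcal O$ depends only on blocks with $|k|\ge d$. By the Markov property,
$$\mu(m_0<0\mid\mathcal B)\ge c\,\mu(\mathcal O\mid\mathcal B)\to c>0.$$
This contradicts $m_0\to a$. ∎

## 5. Proof of Theorem 3

Let $b=1$. Then $a=0$ and $x^4/12\le V(x)=x^4/12+O(x^6)$. Extend $w$ by zero to the lattice $1+\frac2n\mathbb Z$. Then
$$w(x)\le\exp\big(C/n-nx^4/24\big).\tag{5.1}$$
For $|x|\le\frac12$, this follows from (2.1) and $x^2\le nx^4/24+6/n$. For $|x|>\frac12$, it follows from the first estimate in (2.1).

### 5.1. Proof of (a)

Put $\gamma_N=s/N^{1/4}$. Since $\gamma_N^4=s^3/n$, we have $s=O(n^{1/3})$.

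Let $[y]$ be the lattice point nearest to $y$, let $g_n$ be the density of $\mathcal N(0,1/(n\alpha))$, and put $\widetilde T=\sqrt{2\alpha/(\pi n)}\,T$. Let $F$ be bounded and continuous on $C[0,1]$, and write $F(\Phi_N)=F_N(m)$. Integrating over lattice cells gives
$$\operatorname{Tr}\widetilde T^s\;E_\mu F(\Phi_N)=\int_{\mathbb R^s}F_N([y])\prod_kw([y_k])\,g_n([y_{k+1}]-[y_k])\,dy.$$

The measure $\prod_kg_n(y_{k+1}-y_k)\,dy$ is $\sqrt{n\alpha/(2\pi s)}\,dy_0$ times the law of a Gaussian random walk bridge from $y_0$. We parametrize it by
$$y_k=N^{-1/4}\big(z+\gamma_N\alpha^{-1/2}\omega(k/s)\big),$$
with $\omega$ a Brownian bridge. Writing $\mathbf E$ for expectation over $\omega$, we obtain
$$\gamma_N\operatorname{Tr}\widetilde T^s\;E_\mu F(\Phi_N)=\sqrt{\frac\alpha{2\pi}}\;\mathbf E\int F_N([y])\,e^{\Theta}\prod_kw([y_k])\,dz.$$
Here $\Theta$ is the error from rounding inside $g_n$. It satisfies
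$$|\Theta|\le\Theta^*:=2\alpha\sum_k\big(|y_{k+1}-y_k|+1/n\big).$$

The variable $\Theta^*$ does not depend on $z$. Each increment $y_{k+1}-y_k$ is a centred Gaussian of variance at most $1/(n\alpha)$, and $s/\sqrt n\to0$. By convexity,
$$1\le\mathbf Ee^{\Theta^*}\le\frac1s\sum_k\mathbf Ee^{2\alpha s(|y_{k+1}-y_k|+1/n)}\to1.$$

By (5.1), the inequality $y^4\le8[y]^4+8n^{-4}$, and Jensen's inequality,
$$\prod_kw([y_k])\le Ce^{-c(z+\bar\omega)^4},\qquad\bar\omega=\frac{\gamma_N}{s\sqrt\alpha}\sum_k\omega(k/s).$$
The $z$-integral of this bound is a constant. So replacing $e^\Theta$ by $1$ costs at most $C\,\mathbf E(e^{\Theta^*}-1)=o(1)$. The bound is also dominated by $C\exp(-c(|z|-C\|\omega\|_\infty)_+^4)$, which is integrable with respect to $dz\,\mathbf P(d\omega)$.

For fixed $(z,\omega)$, (2.1) gives
$$\sum_k\log w([y_k])=-\frac n{12}\sum_k[y_k]^4+O\big(sN^{-1/2}+s/n\big)\to-\frac1{12}\int_0^1\Phi^4.$$
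Also $F_N([y])\to F(\Phi)$, since $N^{1/4}/n\to0$. By dominated convergence,
$$\gamma_N\operatorname{Tr}\widetilde T^s\;E_\mu F(\Phi_N)\to\sqrt{\frac\alpha{2\pi}}\;\mathbf E\int F(\Phi)\,e^{-\frac1{12}\int_0^1\Phi^4}\,dz.\tag{5.2}$$
Dividing by the case $F=1$ proves (a).

### 5.2. Proof of (b)

Fix $t>0$ and a continuous $F$ on $C[0,t]$ with $|F|\le1$. Let $G_F$ be the operator with kernel
$$G_F(x,y)=p_t(x,y)\,E_{x,y}\Big[F(\phi)\,e^{-\frac1{12}\int_0^t\phi^4}\Big].$$
Here $p_t$ and $E_{x,y}$ are the transition density and bridge expectation of Brownian motion with variance $1/\alpha$ per unit time.

We use three standard facts [16].

* The Feynman–Kac formula: $G_1=e^{-tH}$.
* The operator $e^{-\ell H}$ is trace class for $\ell>0$, and the lowest eigenvalue $E_0$ of $H$ is simple.
* The stationary diffusion in (b) gives $F$ the expectation $e^{tE_0}\langle\Omega,G_F\Omega\rangle$.

Write $\mathcal Z(\ell)=\operatorname{Tr}e^{-\ell H}$, and write $E_j$ for expectation on the ring with $j$ blocks of size $n$.

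*Rings of length comparable to $n^{1/3}$.* Suppose $j/n^{1/3}\to\ell\in(0,\infty)$. Then (5.2) applies with $\gamma=\ell^{3/4}$. The substitution $\phi(u)=\ell^{-1/4}\Phi(u/\ell)$ and the Feynman–Kac formula give
$$\operatorname{Tr}\widetilde T^j\to\mathcal Z(\ell),\qquad\text{and, if }\ell>t,\qquad E_jF(\phi_n)\to\frac{\operatorname{Tr}(G_Fe^{-(\ell-t)H})}{\mathcal Z(\ell)}.\tag{5.3}$$

*Longer rings.* The variable $F(\phi_n)$ depends only on $m_0,\dots,m_r$, where $r=\lceil tn^{1/3}\rceil$. So for $j>r$,
$$E_jF(\phi_n)=\operatorname{Tr}(K_FK^{j-r})/\operatorname{Tr}K^j,$$
where $K_F$ does not depend on $j$ and $|K_F|\le K^r$ entrywise. In particular $\|K_F\|\le1$. With $\varrho(k)=\sum_{i\ge1}\theta_i^k$, which decreases in $k$, this gives
$$\big|E_jF(\phi_n)-\langle\psi,K_F\psi\rangle\big|\le2\varrho(j-r).\tag{5.4}$$

Fix $\ell>0$ and take $k=\lfloor\ell n^{1/3}\rfloor$. Since $\operatorname{Tr}K^{2k}\le\operatorname{Tr}K^k$, (5.3) yields
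$$1+\varrho(k)=\operatorname{Tr}K^k\le\frac{(\operatorname{Tr}K^k)^2}{\operatorname{Tr}K^{2k}}=\frac{(\operatorname{Tr}\widetilde T^k)^2}{\operatorname{Tr}\widetilde T^{2k}}\to\frac{\mathcal Z(\ell)^2}{\mathcal Z(2\ell)}.$$
The hypothesis of (b) means $s/n^{1/3}\to\infty$, so eventually $s\ge r+k$. Apply (5.4) with $j=s$ and with $j=r+k$, and then use (5.3):
$$\limsup_{n\to\infty}\Big|E_sF(\phi_n)-\frac{\operatorname{Tr}(G_Fe^{-\ell H})}{\mathcal Z(t+\ell)}\Big|\le4\Big(\frac{\mathcal Z(\ell)^2}{\mathcal Z(2\ell)}-1\Big).$$

As $\ell\to\infty$, the operator $e^{-\ell(H-E_0)}$ converges in trace norm to the projection onto $\Omega$. So the right side tends to $0$, and the quotient on the left tends to $e^{tE_0}\langle\Omega,G_F\Omega\rangle$. This proves (b). ∎
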